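\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Sp{{\rm Sp}}
\def\SO{{\rm SO}}
\def\A{\mathcal{A}}
\def\ZZ{\mathbb{Z}}

\title[Transvections and holonomic functions]{Transvections and the algebraic dependence of holonomic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a nonzero solution of a linear differential equation of order $n\geq 2$ with Galois group $\SL_n$ or $\GL_n$. Roques and Singer proved that every holonomic function algebraically dependent on $f$ is a polynomial in $f$. We give a short proof, which obtains this polynomial by interpolating along the orbit of one unipotent element of the Galois group. The method also handles symplectic and orthogonal groups, first order equations and iterated integrals.
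\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider differential fields $k\subset K$ of characteristic zero having the same constants $C$, with $k$ algebraically closed. One may think of the algebraic functions inside the Puiseux series. An element of $K$ is \emph{holonomic} if it is annihilated by a nonzero linear differential operator with coefficients in $k$. For a holonomic $f\in K\setminus k$, write $\A(f)$ for the set of holonomic $g\in K$ such that $f$ and $g$ are algebraically dependent over $k$. Sums and products of holonomic elements are holonomic, so $\A(f)$ contains $k[f]$.

\begin{question}
For which $f$ do we have $\A(f)=k[f]$?
\end{question}

Kolchin \cite{Kol} determined the algebraic relations among solutions of first order equations. Holonomic functions having a holonomic reciprocal or root were studied by Harris and Sibuya \cite{HS85,HS86}, Sperber \cite{Spe} and Singer \cite{Sin}. Recently, Shemyakov \cite{She} described the relations among solutions of equations of order at most two with group $1$, $\mathbb{G}_a$ or $\SL_2$. The question above, in which the equation of $g$ is arbitrary, comes from Roques and Singer \cite{RS}. Their main theorem is the following.

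\begin{thm}[{\cite[Theorem 3]{RS}}; proved in Section~\ref{sec:main}]\label{thm:main}
Let $f\in K^\times$ be a solution of an operator $L$ of order $n\geq 2$ over $k$. If the differential Galois group $G_L$ of $L$ over $k$ is $\SL_n(C)$ or $\GL_n(C)$, then $\A(f)=k[f]$.
\end{thm}

The proof in \cite{RS}, the only one we know of, has three stages. First, isogenies and the simple connectedness of $\SL_n$ are used to place $g$ in the Picard--Vessiot field of $L$. For $\GL_n$, a root of the wronskian must be adjoined, and this stage goes through the tannakian correspondence. Next, a computation in coordinates shows that $k(f)$ is relatively algebraically closed in that field, so that $g\in k(f)$. Finally, denominators are removed by means of a theorem of Harris and Sibuya and a separate study of first order equations.

We use none of these steps. One transvection in $G_L$ is enough, and we treat the two groups at once.

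\begin{thm}[Proved in Section~\ref{sec:main}]\label{thm:criterion}
Let $f\in K$ be a solution of a nonzero operator $L$ over $k$. Suppose that there are $\tau\in G_L$ and a solution $h\neq 0$ of $L$ such that
$$
\tau f=f+h \quad\text{and}\quad \tau h=h .
$$
Then $\A(f)=k[f]$. More precisely, if $g\in\A(f)$ is a solution of an operator of order $r$ over $k$, then $g=R(f)$ for some $R\in k[X]$ of degree less than $r$.
\end{thm}

The idea is that, for a unipotent automorphism $\sigma$ extending $\tau$, the sequence $\sigma^m f$ is linear in $m$ and the sequence $\sigma^m g$ is polynomial in $m$. Eliminating $m$ gives $R$.

\begin{remark}
Letting the Galois group act on an algebraic relation is a classical technique \cite{Kol,Sin}, and we work in the same Picard--Vessiot extension as \cite{RS}. Our formula \eqref{eq:R} for $R$ is a discrete form of the expansion along a \emph{local slice}, a standard device in the theory of locally nilpotent derivations \cite[Chapter 1]{Fre}. No result of that theory is needed. What is new, to our knowledge, is the use of this device for the present problem.
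\end{remark}

Two other theorems of \cite{RS} can be proved in the same way.

\begin{thm}[{\cite[Theorem 2]{RS}}; proved in Section~\ref{sec:one}]\label{thm:one}
Let $f\in K\setminus k$ satisfy $f'/f\in k$, and let $g\in K$ be holonomic. Then $g\in\A(f)$ if and only if $f=\theta^n$ and $g\in k[\theta,\theta^{-1}]$ for some integer $n\geq 1$ and some $\theta$ algebraic over $K$.
\end{thm}

Call $f\in K$ an \emph{iterated integral} over $k$ if one of its derivatives $f^{(\ell)}$ lies in $k$.

\begin{thm}[{\cite[Theorem 8]{RS}}; proved in Section~\ref{sec:int}]\label{thm:int}
Suppose that $x'=1$ for some $x\in k$. Then $\A(f)=k[f]$ for every iterated integral $f\in K\setminus k$.
\end{thm}

Section~\ref{sec:not} fixes notation and states the textbook facts that we use. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:criterion}, and does not depend on what follows it. Section~\ref{sec:one} deals with order one, Section~\ref{sec:general} with other Galois groups, and Section~\ref{sec:int} with iterated integrals. We do not revisit the hypergeometric applications of \cite{RS}, nor its conditional criteria for simply connected and reductive groups, which assume a relative algebraic closedness property.

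\section{Notations and conventions}\label{sec:not}

The fields $k\subset K$ are as in the introduction, so $C$ is algebraically closed. Let $f,g\in K$ be annihilated by nonzero operators $L$ and $M$ over $k$. Take a Picard--Vessiot extension of $K$ for $L$, and then a Picard--Vessiot extension $F$ of that field for $M$. The constants of $F$ are $C$. We write:
\begin{itemize}
\item $V\ni f$ and $W\ni g$ for the solution spaces of $L$ and $M$ in $F$, whose dimensions over $C$ are the orders of $L$ and $M$;
\item $E_L$ and $E$ for the differential subfields of $F$ generated over $k$ by $V$ and by $V\cup W$, which are Picard--Vessiot extensions of $k$;
\item $G_L\subset\GL(V)$ and $G$ for their differential Galois groups over $k$.
\end{itemize}

We rely on two standard facts.
\begin{enumerate}
\item[(A)] \emph{Galois theory} \cite[Theorem 1.27 and Proposition 1.34]{vdPS}. The action of $G$ on $V$ and $W$ identifies it with a Zariski closed subgroup of $\GL(V)\times\GL(W)$. The restriction map $G\to G_L$ is onto, and the fixed field of $G$ in $E$ is $k$.
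\item[(B)] \emph{Jordan decomposition} \cite[Sections 15.1 and 15.3]{Hum}. A Zariski closed group of matrices over $C$ contains the unipotent part $\sigma_u$ of each of its elements $\sigma$. On a subspace stable under $\sigma$, the map $\sigma_u$ acts as the unipotent part of the restriction of $\sigma$.
\end{enumerate}
As usual, $\binom{T}{j}$ denotes the polynomial $T(T-1)\cdots(T-j+1)/j!$.

\section{The $\SL_n(C)$ and $\GL_n(C)$ cases}\label{sec:main}

The following lemma is stated for Laurent polynomials so that it can serve again in Section~\ref{sec:one}.

\begin{lem}\label{lem:descent}
Let $\Omega$ be a field containing $k$, and let $R\in\Omega[X,X^{-1}]$. If $P(X,R(X))=0$ for some nonzero $P\in k[X,Y]$, then the coefficients of $R$ lie in $k$.
\end{lem}

\begin{proof}
For all but finitely many $a\in k^\times$, the polynomial $P(a,Y)\in k[Y]$ is nonzero, so its root $R(a)$ lies in the algebraically closed field $k$. Choose $N$ such that $X^NR(X)$ is a polynomial. This polynomial takes values in $k$ at infinitely many points of $k$, so it belongs to $k[X]$ by Lagrange interpolation.
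\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $g\in\A(f)$ be annihilated by an operator $M$ of order $r$, and let $P\in k[X,Y]$ be nonzero with $P(f,g)=0$.

By (A), $\tau$ extends to an element of $G$. Let $\sigma$ be the unipotent part of this element. Since $\tau$ is already unipotent on the stable subspace $Cf+Ch$, fact (B) shows that $\sigma\in G$ and that $\sigma$ agrees with $\tau$ on this subspace. Moreover, $(\sigma-1)^r=0$ on $W$. Hence, for every integer $m\geq 0$,
$$
\sigma^m f=f+mh
\quad\text{and}\quad
\sigma^m g=\sum_{j<r}\binom{m}{j}(\sigma-1)^j g .
$$
In other words, the polynomial
\begin{equation}\label{eq:R}
R(X)=\sum_{j<r}\binom{(X-f)/h}{j}\,(\sigma-1)^j g\ \in E[X]
\end{equation}
satisfies $R(\sigma^m f)=\sigma^m g$ for all $m\geq 0$. Applying $\sigma^m$ to $P(f,g)=0$, we see that the polynomial $P(X,R(X))$ vanishes at the infinitely many points $f+mh$. It is therefore zero, and Lemma~\ref{lem:descent} gives $R\in k[X]$. The case $m=0$ reads $g=R(f)$.
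\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Complete $f$ to a basis $f,f_2,\ldots,f_n$ of $V$. The linear map $\tau$ that sends $f$ to $f+f_2$ and fixes $f_2,\ldots,f_n$ has determinant $1$, so it lies in $G_L$. Apply Theorem~\ref{thm:criterion} with $h=f_2$.
\end{proof}

\section{The first order case}\label{sec:one}

Here a multiplicative one-parameter subgroup takes the place of the powers of $\sigma$. We need two more standard facts. The group $G$ is connected, because $k$ is algebraically closed \cite[Proposition 1.34]{vdPS}. A surjective morphism of connected linear algebraic groups maps a maximal torus onto a maximal torus \cite[Section 21.3]{Hum}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The condition is sufficient, since $k(\theta)$ has transcendence degree at most one over $k$.

Conversely, let $P(f,g)=0$ with $P\in k[X,Y]$ nonzero, and take $L$ of order one. The group $G$ acts on $V=Cf$ through a character. This character is nontrivial because $f\notin k$, so it maps the connected group $G$ onto $C^\times$. It is therefore nontrivial on one of the factors $C^\times$ of a maximal torus. After inverting the parameter if necessary, we get a morphism $\lambda:C^\times\to G$ and an integer $n\geq 1$ with $\lambda(t)f=t^nf$.

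Diagonalizing $\lambda$ on $W$, write $g$ as a finite sum $\sum_{j\in\ZZ}g_j$ with $\lambda(t)g_j=t^jg_j$. Choose $\theta$ with $\theta^n=f$ in an algebraic closure $\Omega$ of $F$, and put
$$
R(X)=\sum_j g_j\,(X/\theta)^j\in\Omega[X,X^{-1}].
$$
For $t\in C^\times$, we have $(t\theta)^n=\lambda(t)f$ and $R(t\theta)=\lambda(t)g$. Thus $P(X^n,R(X))$ vanishes on the infinite set $C^\times\theta$, and so it is zero. Lemma~\ref{lem:descent}, applied to $P(X^n,Y)$, gives $R\in k[X,X^{-1}]$. Taking $t=1$, we obtain $g=R(\theta)\in k[\theta,\theta^{-1}]$.
\end{proof}

\section{More general Galois groups}\label{sec:general}

\begin{cor}\label{cor:quad}
Suppose that $G_L$ acts irreducibly on $V$ and contains an element $\tau\neq 1$ with $(\tau-1)^2=0$. Then $\A(f)=k[f]$ for every nonzero solution $f\in K$ of $L$. This applies when $L$ has order $n$ and $G_L$ contains $\Sp_n(C)$ with $n\geq 2$ even, or $\SO_n(C)$ with $n\geq 4$.
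\end{cor}

\begin{proof}
The orbit $G_Lf$ spans $V$, so $\tau$ moves $\rho f$ for some $\rho\in G_L$. Then $\rho^{-1}\tau\rho$ moves $f$ and satisfies $(\rho^{-1}\tau\rho-1)^2=0$, so Theorem~\ref{thm:criterion} applies.

The groups listed act irreducibly. Let $b$ be the invariant bilinear form. In the symplectic case, take $\tau v=v+b(v,e)e$ with $e\neq 0$. In the orthogonal case, take $\tau v=v+b(v,e_1)e_2-b(v,e_2)e_1$, where $e_1,e_2$ span a totally isotropic plane.
\end{proof}

An arbitrary unipotent element moving $f$ still gives information.

\begin{prop}\label{prop:degree}
Let $\tau\in G_L$ be unipotent with $\tau f\neq f$, and let $d\geq 1$ be the largest integer such that $(\tau-1)^df\neq 0$. Then every $g\in\A(f)$ is integral over $k[f]$, and $[k(f,g):k(f)]$ divides $d$.
\end{prop}

\begin{proof}
Since $f\notin k$, it is transcendental over $k$. Let $P\in k[X,Y]$ be irreducible with $P(f,g)=0$, so that $\deg_YP=[k(f,g):k(f)]$. By (A) and (B), $\tau$ extends to a unipotent $\sigma\in G$. As in Section~\ref{sec:main}, there are $Q,S\in E[T]$ with $\sigma^mf=Q(m)$ and $\sigma^mg=S(m)$ for all $m\geq 0$. We have $\deg Q=d$ and $P(Q,S)=0$.

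Because $k$ is algebraically closed, $P$ stays irreducible over $E$. Hence $P(Q,Y)$, divided by its leading coefficient, is the minimal polynomial of $S$ over $E(Q)$. Its degree divides $[E(T):E(Q)]=d$. Furthermore, $E[T]$ is integral over the integrally closed ring $E[Q]$, so this minimal polynomial has coefficients in $E[Q]$. The leading coefficient of $P$ with respect to $Y$ therefore divides $P$ in $E[X,Y]$. By irreducibility it lies in $k^\times$, so $g$ is integral over $k[f]$.
\end{proof}

\begin{remark}
Symmetric powers, used for a similar purpose in \cite[Section 4]{RS}, show that these statements are sharp. Let $u\in K^\times$ solve an equation of order two with group $\SL_2(C)$, and let $f=u^d$. Then $u\in\A(f)$ has degree exactly $d$ over $k(f)$. For $d=2$, the minimal equation of $f$ has group $\SO_3(C)$, which must therefore be excluded from Corollary~\ref{cor:quad}.
\end{remark}

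\section{Application to iterated integrals}\label{sec:int}

Assume that $x'=1$ for some $x\in k$, and let $f^{(\ell)}=a\in k$. Then $f$ is holonomic: it solves $ay^{(\ell+1)}=a'y^{(\ell)}$ if $a\neq 0$, and $y^{(\ell)}=0$ otherwise. For any $\sigma$ in the Galois group of a Picard--Vessiot extension of $k$ containing $f$, the $\ell$-th derivative of $\sigma f-f$ vanishes. Consequently,
\begin{equation}\label{eq:int}
\sigma f-f\in C[x]\subset k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Since $f\notin k$, some $\tau\in G_L$ moves $f$. By \eqref{eq:int}, the nonzero element $h=\tau f-f$ is fixed by $\tau$. Apply Theorem~\ref{thm:criterion}.
\end{proof}

Relation \eqref{eq:int} also yields \cite[Proposition 9]{RS} directly, by adapting the Galois-theoretic proof of the Kolchin--Ostrowski theorem \cite{Kol}. For this last result, $k$ need not be algebraically closed. It suffices that $C$ be, since this is all that the construction of $E$, fact (A) and \eqref{eq:int} require.

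\begin{prop}
Suppose that $x'=1$ for some $x\in k$. If iterated integrals $f_1,\ldots,f_n\in K$ are algebraically dependent over $k$, then some nontrivial $k$-linear combination of them lies in $k$.
\end{prop}

\begin{proof}
As in Section~\ref{sec:not}, take a Picard--Vessiot extension $E$ of $k$ containing the $f_i$, with group $G$. Write $\mathbf f=(f_1,\ldots,f_n)$, and let $P(\mathbf f)=0$ with $P$ a nonzero polynomial over $k$. By \eqref{eq:int}, the map $\mathbf h(\sigma)=\sigma\mathbf f-\mathbf f$ takes its values in $k^n$, and so it is a group homomorphism.

Suppose that $\mathbf h(\sigma_1),\ldots,\mathbf h(\sigma_n)$ is a basis of $k^n$ for some $\sigma_j\in G$. Applying $\sigma_1^{m_1}\cdots\sigma_n^{m_n}$ to $P(\mathbf f)=0$ shows that the polynomial $P\big(\mathbf f+\sum_jT_j\mathbf h(\sigma_j)\big)$ vanishes on $\ZZ^n$, and hence is zero. The substitution is an invertible affine change of variables over $E$, so $P=0$, a contradiction.

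Therefore $\mathbf h(G)$ lies in the kernel of a nonzero linear form $(u_1,\ldots,u_n)$ on $k^n$. Then $\sum_iu_if_i$ is fixed by $G$, so it lies in $k$.
\end{proof}

\end{document}
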